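\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HR}{{\rm H}_{\R}}
\newcommand{\HC}{{\rm H}_{\C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\vspace{.4cm}}
\numberwithin{equation}{section}

\title{Parabolic-preserving deformations via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the theorem of Ballas, Paupert and Will on deformations of the figure-eight knot group into ${\rm SU}(3,1)$ and ${\rm SU}(2,2)$. A symmetry of order four reduces it to the study of two triangular matrices over $\Z[u,u^{-1}]$ satisfying the Klein bottle relation. We also reprove their theorems on bending arithmetic manifolds and Bianchi orbifolds into ${\rm SU}(n,1)$, using the lower semicontinuity of the rank of a matrix. In all three cases the cusp groups are shown to remain discrete as well as parabolic.
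\end{abstract}

\section{Introduction}

The subject of this paper is the behavior of the cusps of a lattice $\Gamma<{\rm SO}(n,1)$, $n\geqslant 3$, when $\Gamma$ is deformed in ${\rm SU}(n,1)$. By a \emph{deformation} we mean a continuous path of pairwise non-conjugate representations passing through the inclusion. For cocompact $\Gamma$, small deformations are discrete and faithful \cite{Gui}. For cusped $\Gamma$ one must first control the cusp groups, and Ballas, Paupert and Will \cite{BPW} formulate this requirement as follows.

\begin{dfn}
A representation $\rho:\Gamma\to{\rm U}(n,1)$ is \emph{parabolic-preserving} if it sends parabolic elements to parabolic elements, and boundary elliptic elements to boundary elliptic elements. It is \emph{strongly parabolic-preserving} if in addition the stabilizer of each parabolic fixed point of $\Gamma$ has discrete image in ${\rm PU}(n,1)$.
\end{dfn}

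Their main example is the figure-eight knot group $\Gamma_8$, with its hyperbolic holonomy $\rho_{\rm hyp}:\Gamma_8\to{\rm SO}(3,1)$. In Section~\ref{figure8} we prove the following statement, which contains Theorem~3 of \cite{BPW}.

\begin{thm}\label{main}
There is a continuous family of pairwise non-conjugate representations $\rho_u:\Gamma_8\to{\rm SL}(4,\C)$, indexed by $u=e^{i\alpha}\in{\rm U}(1)$, with $\rho_1=\rho_{\rm hyp}$ and the following properties.
\begin{itemize}
\item[(a)] The image of $\rho_u$ lies in a conjugate of ${\rm SU}(3,1)$ if $|\alpha|<2\pi/3$, and in a conjugate of ${\rm SU}(2,2)$ if $2\pi/3<|\alpha|\leqslant\pi$.
\item[(b)] For every $|\alpha|<2\pi/3$, $\rho_u$ is strongly parabolic-preserving.
\item[(c)] The image of $\rho_u$ lies in ${\rm SL}(4,\Z[u,u^{-1}])$. In particular it is discrete for $u=\pm1,\pm i,e^{\pm i\pi/3},e^{\pm2i\pi/3}$.
\end{itemize}
\end{thm}

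The underlying curve of characters is not new. It was found by Ballas \cite{B1,B2} and independently by Thistlethwaite, and Ballas--Long \cite{BL} showed that it has integral traces and an invariant form. The proof in \cite{BPW} starts from Ballas's matrices and computes the longitude with computer algebra. It obtains the signature by factoring a trigonometric polynomial of degree five. For discreteness it checks the traces of seventeen words, then passes from integral traces to integral matrices by a theorem of \cite{BL} which rests on the theory of orders.

We instead use a basis that is cyclically permuted by an orientation-reversing symmetry of the knot. The generators are then integral from the start. The group relation follows from an identity $MGM=G$ between two triangular matrices, the longitude is $uG^4$, and the signature is read from a $2\times2$ block. The only facts we import are the standard presentation and peripheral subgroup of $\Gamma_8$, Riley's matrices for $\rho_{\rm hyp}$, and the classification of isometries. The symmetry is classical, and its action on characters was studied for ${\rm SL}(3,\C)$ in \cite{HMP}. Working with the vertices of an ideal tetrahedron follows Thurston \cite{Th} and, in projective geometry, Ballas--Casella \cite{BC}.

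In Section~\ref{bending} we treat the other two theorems announced in the introduction of \cite{BPW}. Write ${\rm Bi}(d)={\rm PSL}(2,\mathcal{O}_d)$, where $d\geqslant1$ is squarefree and $\mathcal{O}_d$ is the ring of integers of $\Q(i\sqrt d)$.

\begin{thm}\label{alldims}
In each dimension $n\geqslant3$, infinitely many commensurability classes contain a cusped hyperbolic $n$-manifold whose holonomy has a strongly parabolic-preserving deformation into ${\rm SU}(n,1)$.
\end{thm}

\begin{thm}\label{Bianchi}
Let $d\neq1,3$. Bending ${\rm Bi}(d)$ into ${\rm SU}(3,1)$ along the modular surface, through angles $\theta\in(-\pi,\pi)$, gives a strongly parabolic-preserving deformation.
\end{thm}

In \cite{BPW} these appear as Theorems~4 and~5, with the word ``strongly'' only for the Bianchi groups with $d\equiv1,2 \pmod 4$. The proof given there of Theorem~\ref{alldims} needs a hypersurface meeting each cusp cross-section in at most one component, and obtains it from the results of \cite{BHW} and \cite{MRS}. Our rank argument allows any number of components, so a congruence subgroup of level $3$ is enough. We do not address the question, raised in \cite{BPW}, of whether small strongly parabolic-preserving deformations are discrete and faithful.

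\section{Background on isometries}

Hermitian forms are linear in the first variable. Given a form of signature $(n,1)$ on $\C^{n+1}$, the space $\HC^n$ consists of the negative lines and its boundary of the null lines. Restricting to $\R^{n+1}$ gives $\HR^n$ when the form is real. An elliptic isometry is \emph{boundary elliptic} if it also fixes a boundary point.

\begin{prop}[\cite{CG}, Theorem 3.4.1]\label{class}
A matrix in ${\rm U}(n,1)$ acts as a parabolic isometry if and only if it is not diagonalizable. In that case its eigenvalues have modulus $1$.
\end{prop}

We use two consequences of the Jordan normal form. If $A$ is parabolic, then so is $A^k$ for all $k\neq0$, and $\|A^k\|\to\infty$ as $|k|\to\infty$. Also, since the map ${\rm U}(n,1)\to{\rm PU}(n,1)$ is proper, a group of matrices with only finitely many elements in each bounded set has discrete image in ${\rm PU}(n,1)$.

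\medskip

{\bf Translations:} Write real Minkowski space as $\R p\oplus\R^{n-1}\oplus\R q$, where $p,q$ are null vectors orthogonal to the Euclidean space $\R^{n-1}$ and $\la p,q\ra=1$. In the upper half-space model with $p$ at infinity, translation by $v\in\R^{n-1}$ is the linear map
\begin{equation}\label{translation}
T_vp=p,\qquad T_vy=y-\la y,v\ra p\quad(y\in\R^{n-1}),\qquad T_vq=q+v-\tfrac12|v|^2p.
\end{equation}
For $v\neq0$ the matrix $T_v-I$ has rank $2$.

\section{The figure-eight knot group}\label{figure8}

We use the standard presentation
$$\Gamma_8=\la m,n\mid mw=wn\ra,\qquad w=nm^{-1}n^{-1}m.$$
The peripheral subgroup is generated by $m$ and $l=ww'$, where $w'=mn^{-1}m^{-1}n$ is obtained from $w$ by exchanging $m$ and $n$ (see \cite{B2}).

Let $f_0,f_1,f_2,f_3$ be the standard basis of $\C^4$, and put
$$
S=\begin{pmatrix}0&0&0&u\\1&0&0&0\\0&1&0&0\\0&0&1&0\end{pmatrix},\qquad
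M=\begin{pmatrix}1&1&0&1+u\\0&1&0&0\\0&-1&0&-1\\0&1&1&2\end{pmatrix},
$$
$$N=S^2MS^{-2},\qquad G=SMS^{-2}.$$
Since $S^4=uI$, conjugation by $S^2$ exchanges $M$ and $N$. The images of the basis vectors under $G$ are
$$Gf_0=f_0,\qquad Gf_1=2f_0+(1+u^{-1})f_1-u^{-1}f_3,$$
$$Gf_2=f_1,\qquad Gf_3=uf_0+f_1+f_2-f_3.$$
Hence both $M$ and $G$ are triangular in the basis $p=f_0$, $a=f_3-f_2$, $b=f_1-f_2$, $q=f_2$:
\begin{equation}\label{table}
\begin{array}{llll}
Mp=p,\ & Ma=a+(1+u)p,\ & Mb=b+p, & Mq=q+a,\\[3pt]
Gp=p, & Ga=-a+up, & Gb=u^{-1}(b-a)+2p,\ & Gq=q+b.
\end{array}
\end{equation}

For orientation only: when $u=1$, the $f_j$ are the vertices of a regular ideal tetrahedron, $S$ is a rotary reflection of it, and $G$ acts on the cusp as a glide reflection.

\begin{lem}\label{rep}
Setting $\rho_u(m)=M$ and $\rho_u(n)=N$ defines a representation of $\Gamma_8$ in ${\rm SL}(4,\Z[u,u^{-1}])$, and $\rho_u(l)=uG^4$.
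\end{lem}

\Pf The matrix $M$ is unipotent, and $M$ and $S^{\pm1}$ have entries in $\Z[u,u^{-1}]$. So $M$ and $N$ lie in the stated group. Applying $M$, then $G$, then $M$, we find from (\ref{table}) that $p$ is fixed and
$$
\begin{array}{lllllll}
a&\mapsto&a+(1+u)p&\mapsto&-a+(1+2u)p&\mapsto&-a+up,\\
b&\mapsto&b+p&\mapsto&u^{-1}(b-a)+3p&\mapsto&u^{-1}(b-a)+2p,\\
q&\mapsto&q+a&\mapsto&q+b-a+up&\mapsto&q+b.
\end{array}
$$
Thus $MGM=G$. Equivalently $GMG^{-1}=M^{-1}$, so $G^2$ commutes with $M$.

Substituting $G=SMS^{-2}$ in $GMG^{-1}=M^{-1}$ gives $MNM^{-1}=S^{-1}M^{-1}S$. Conjugating by $S^2$ and inverting gives $NM^{-1}N^{-1}=SMS^{-1}$. Therefore
\begin{equation}\label{W}
W:=NM^{-1}N^{-1}M=SMS^{-1}M=G^2S^2 .
\end{equation}
It follows that $WNW^{-1}=G^2MG^{-2}=M$, which is the defining relation. Finally $\rho_u(l)=W\cdot S^2WS^{-2}=G^2S^4G^2=uG^4$. \EPf

For $u=e^{i\alpha}$ with $|\alpha|\leqslant\pi$, set $s=e^{i\alpha/2}$ and define a Hermitian form by
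$$\la f_j,f_j\ra=0,\qquad \la f_j,f_k\ra=-s\ \ (j>k),\qquad \la f_j,f_k\ra=-\bar s\ \ (j<k).$$

\begin{lem}\label{form}
This form is invariant under $S$ and $M$. Its signature is $(3,1)$ for $|\alpha|<2\pi/3$ and $(2,2)$ for $2\pi/3<|\alpha|\leqslant\pi$.
\end{lem}

\Pf Invariance under $S$ amounts to the equality $u\bar s=s$. In the basis $(p,a,b,q)$ the Gram matrix is
$$
\begin{pmatrix}
0&0&0&-\bar s\\
0&s+\bar s&s&-s\\
0&\bar s&s+\bar s&-\bar s\\
-s&-\bar s&-s&0
\end{pmatrix}.
$$
The vectors $p,a,b$ are orthogonal to $p$, and $M$ changes them by multiples of $p$. So $M$ preserves their mutual products, and also $\la p,q\ra$ because $\la p,a\ra=0$. Of the three remaining products, $\la Mq,Mq\ra=\la f_3,f_3\ra=0$, while
\begin{align*}
\la Ma,Mq\ra-\la a,q\ra&=\la a,a\ra+(1+u)\la p,q\ra=0,\\
\la Mb,Mq\ra-\la b,q\ra&=\la b,a\ra+\la p,q\ra=0.
\end{align*}
The form is the sum of a plane of signature $(1,1)$ and the form induced on $p^\perp/\C p$. The latter is the central $2\times2$ block, whose eigenvalues are $2\cos(\alpha/2)\pm1$. \EPf

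\begin{lem}\label{hyp}
The representation $\rho_1$ is the hyperbolic holonomy.
\end{lem}

\Pf For $u=1$ the matrices and the form are real. Thus $M$ and $N$ are parabolic elements of ${\rm SO}^0(3,1)\simeq{\rm PSL}(2,\C)$, with fixed points $f_0$ and $f_2$. Placing these at $\infty$ and $0$ and rescaling, we may take
$$m\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad n\mapsto\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix}.$$
By (\ref{W}) we have $Wf_2=f_0$, so $w$ sends $0$ to $\infty$. Its lower right entry, which is $\zeta^2-\zeta+1$, therefore vanishes. The two roots give Riley's discrete faithful representation \cite{Ri} and its mirror image, that is, $\rho_{\rm hyp}$ up to an isometry of $\HR^3$. \EPf

\begin{lem}\label{cusp8}
For $|\alpha|<2\pi/3$, the representation $\rho_u$ is strongly parabolic-preserving.
\end{lem}

\Pf The polynomial $(X+1)(X-u^{-1})(X-1)$ vanishes at every eigenvalue of $G$, but
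$$(G+I)(G-u^{-1}I)(G-I)q=(G+I)(2p-u^{-1}a)=3p\neq0.$$
So $G$ is not diagonalizable, and it is parabolic by Proposition~\ref{class}.

The group $\Gamma_8$ is torsion-free and has one cusp, so it suffices to consider the elements $m^jl^k$. Up to a unit scalar, $\rho_u(m^jl^k)$ equals $P=M^jG^{4k}$. As $G^2a=a$, we have
$$Pp=p,\qquad Pa=a+j(1+u)p,$$
and $u\neq-1$. If $j\neq0$, then $P$ has a Jordan block on ${\rm Span}(p,a)$. If $j=0$ and $k\neq0$, then $P$ is a non-zero power of $G$. In both cases $P$ is parabolic.

Finally, a bound on $\|P\|$ bounds $j$ by the displayed formula. It then bounds $\|G^{4k}\|$, and hence $k$. So the peripheral subgroup has discrete image. \EPf

\Pf (of Theorem~\ref{main}) By Lemmas~\ref{rep} and~\ref{hyp}, the $\rho_u$ form a continuous family through $\rho_{\rm hyp}$. By (\ref{table}), the eigenvalues of $\rho_u(l)=uG^4$ are $u,u,u,u^{-3}$. These determine $u$, so the $\rho_u$ are pairwise non-conjugate. Parts (a) and (b) are Lemmas~\ref{form} and~\ref{cusp8}. Part (c) follows from Lemma~\ref{rep}, since for the listed values $\Z[u,u^{-1}]$ is one of the discrete rings $\Z$, $\Z[i]$, $\Z[e^{i\pi/3}]$. \EPf

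{\bf Remarks:}
\begin{itemize}
\item Our basis was extracted from Ballas's matrices $M_u,N_u$, as printed in Section~3 of \cite{BPW}. These act on the vectors
$$(1,1,0,0),\quad(1,3+2u^{-1},3,2),\quad(0,0,2,2),\quad(u,u+2,u+3,2)$$
as $M,N$ act on $f_0,\dots,f_3$. The four vectors are independent unless $u^2+u+1=0$, so the two families are conjugate away from these two values.

\item Zariski density, mentioned in the abstract of \cite{BPW}, is also visible in this basis when $0<|\alpha|<2\pi/3$. By \cite[Theorem 4.4.2]{CG}, a proper connected Lie subgroup of ${\rm SU}(3,1)$ fixes a point of $\overline{\HC^3}$ or preserves a proper totally geodesic submanifold. The image of $\rho_u$ contains the parabolics $S^jMS^{-j}$ (see the proof of Lemma~\ref{rep}), so the identity component of its Zariski closure contains parabolics fixing each $f_j$. It therefore has no global fixed point, and an invariant totally geodesic submanifold must have all the $f_j$ in its boundary. This excludes proper complex subspaces, since the $f_j$ span $\C^4$. It excludes real subspaces, since $\la f_0,f_1\ra\la f_1,f_2\ra\la f_2,f_0\ra=-\bar s$ is not real.
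\end{itemize}

\section{Bending}\label{bending}

\subsection{The construction}

We recall the bending of Thurston and Johnson--Millson \cite{JM}, in the cocycle form of Epstein--Marden \cite{EM}. See \cite{Ap} for earlier work on bending in complex hyperbolic space.

Let $\Gamma<{\rm SO}^0(n,1)$ be a lattice. A \emph{wall system} is a $\Gamma$-invariant set $\W$ of real vectors $\nu$ with $\la\nu,\nu\ra=1$ whose \emph{walls} $\nu^\perp\subset\HR^n$ are pairwise disjoint and locally finite. In particular $\nu$ and $-\nu$ do not both belong to $\W$. The lifts of a two-sided, properly embedded, totally geodesic hypersurface form such a system. Put
$$R_\nu(\theta)z=z+(e^{i\theta}-1)\la z,\nu\ra\nu\qquad(z\in\C^{n+1}).$$

Suppose that $x,y\in\HR^n$ lie on no wall, and that the segment from $x$ to $y$ crosses $\nu_1^\perp,\dots,\nu_r^\perp$ in this order. Let $\epsilon_j=1$ if the $j$-th crossing is in the direction of $\nu_j$, and $\epsilon_j=-1$ otherwise. Define
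$$C(x,y)=R_{\nu_1}(\epsilon_1\theta)\cdots R_{\nu_r}(\epsilon_r\theta).$$
The graph dual to the walls is a tree, so $C(x,y)C(y,z)=C(x,z)$. Also $C(\gamma x,\gamma y)=\gamma C(x,y)\gamma^{-1}$ for $\gamma\in\Gamma$. Hence
$$\rho_\theta(\gamma)=C(x,\gamma x)\,\gamma$$
defines a representation in ${\rm U}(n,1)$, and $\rho_0$ is the inclusion. Changing the base point from $x$ to $y$ conjugates $\rho_\theta$ by $C(y,x)$.

We have $\det\rho_\theta=e^{i\theta\chi}$, where the homomorphism $\chi:\Gamma\to\Z$ is the signed number of crossings. Multiplying by $e^{-i\theta\chi/(n+1)}$ gives a representation in ${\rm SU}(n,1)$ with the same action on $\HC^n$. We omit this factor below.

\subsection{The effect on a torus cusp}

The reduction to parallel walls in the next proof is the one used for projective bending by Ballas--Marquis \cite{BM}. We write $\Gamma_p$ for the stabilizer of a parabolic fixed point $p$.

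\begin{prop}\label{bend}
Let $\Gamma<{\rm SO}^0(n,1)$ be a cusped lattice in which every $\Gamma_p$ consists of translations, and let $\W$ be a wall system.
\begin{itemize}
\item[(a)] The representation $\rho_\theta$ is strongly parabolic-preserving for all $\theta$ near $0$.
\item[(b)] If for every $p$ the walls through $p$ form at most one $\Gamma_p$-orbit, then this holds for all $|\theta|<\pi$.
\item[(c)] If for some $p$ the walls through $p$ form $r\geqslant1$ orbits under $\Gamma_p$ and their normals all point the same way, then the $\rho_\theta$ with $|\theta|<\pi/r$ are pairwise non-conjugate, even up to scalars.
\end{itemize}
\end{prop}

\Pf An elliptic $\gamma\in\Gamma$ fixes a point lying on no wall. Indeed, if it fixes a point of a wall $\nu^\perp$, then $\gamma\nu=\nu$, so it fixes the perpendicular geodesic pointwise. Using such a fixed point as base point shows that $\rho_\theta(\gamma)$ is conjugate to $\gamma$. There are finitely many cusps, so it remains to study a single group $\Gamma_p$.

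\medskip

{\bf Normal form:} Place $p$ at infinity in the upper half-space. Only finitely many $\Gamma_p$-orbits of walls meet a given horosphere centered at $p$, so the hemispherical walls have bounded height. Choose the base point $x$ above them. For $\gamma\in\Gamma_p$, the segment from $x$ to $\gamma x$ then crosses only vertical walls. If there are no vertical walls, $\rho_\theta$ is the inclusion on $\Gamma_p$ and we are done.

Otherwise the vertical walls, being disjoint, are parallel to one hyperplane $V\subset\R^{n-1}$. By local finiteness, the orthogonal projection of $\Gamma_p$ to the line $V^\perp$ is discrete, say equal to $\Z w$. Choose $U=T_{v_0+w}\in\Gamma_p$ with $v_0\in V$, and set
$$g=C(x,Ux)\,T_w.$$
The normal vector of a vertical wall has the form $\pm w/|w|+tp$. Hence $g$ fixes $p$, fixes $V$ pointwise, and commutes with $T_v$ for all $v\in V$. The elements of $\Gamma_p$ parallel to $V$ cross no wall and so are not deformed, while $\rho_\theta(U)=T_{v_0}g$. It follows that
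\begin{equation}\label{normal}
\rho_\theta(T_{v+kw})=T_v\,g^k\qquad\text{whenever } T_{v+kw}\in\Gamma_p,\ v\in V,\ k\in\Z.
\end{equation}
In a basis made of $p$, a basis of $V$, $w$ and $q$, both $g$ and $\rho_\theta(U)$ are upper triangular with diagonal $(1,\dots,1,e^{i\chi(U)\theta},1)$.

\medskip

{\bf Parabolicity and discreteness:} If $g$ were diagonalizable, this diagonal would force ${\rm rank}(g-I)\leqslant1$. At $\theta=0$ we have $g=T_w$ and the rank is $2$. The rank is lower semicontinuous, so $g$ is parabolic for all small $\theta$.

Assume now that $g$ is parabolic. By (\ref{translation}), $P=T_vg^k$ satisfies $Pp=p$ and $Py=y-\la y,v\ra p$ for $y\in V$. If $v\neq0$, then $P$ has a Jordan block on ${\rm Span}(p,v)$. If $v=0$ and $k\neq0$, then $P$ is a non-zero power of $g$. So all non-trivial elements of $\Gamma_p$ have parabolic image. A bound on $\|P\|$ bounds $v$, then $\|g^k\|$, then $k$, and so leaves finitely many elements of $\Gamma_p$. This proves (a).

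\medskip

{\bf Parts (b) and (c):} The segment from $x$ to $Ux$ crosses one vertical wall from each $\Gamma_p$-orbit. If there is a single orbit, put the origin of $\R^{n-1}$ on the wall crossed. With $\beta=|w|$ and $\lambda=e^{i\chi(U)\theta}=e^{\pm i\theta}$, the map $g$ acts in the basis $(p,w/\beta,q)$ of its invariant subspace by
\begin{equation}\label{onewall}
\begin{pmatrix}1&-\beta&-\beta^2/2\\0&\lambda&\lambda\beta\\0&0&1\end{pmatrix}.
\end{equation}
The upper right $2\times2$ minor of $g-I$ is $-\beta^2(1+\lambda)/2$. It is non-zero for $|\theta|<\pi$, so $g$ is parabolic in this range, which proves (b).

Under the hypothesis of (c) we have $\chi(U)=\pm r$. The eigenvalues of $\rho_\theta(U)$ are then $1$, repeated $n$ times, and $e^{\pm ir\theta}$. Even up to a common scalar, they determine $\theta\in(-\pi/r,\pi/r)$. \EPf

\subsection{Manifolds of every dimension}

The use of a congruence subgroup to embed a hypersurface goes back to Millson \cite{Mi}. Separating commensurability classes by local invariants of quadratic forms is also standard; see for instance \cite{GL}.

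\medskip

\Pf (of Theorem~\ref{alldims}) For a prime $\ell\equiv3\pmod4$, define a quadratic form in $n-1$ variables by
$$F_\ell={\rm diag}(1,\dots,1,\ell)\ \text{ for $n$ odd},\qquad F_\ell={\rm diag}(1,\dots,1,\ell,\ell)\ \text{ for $n$ even}.$$
In both cases the first coefficient is $1$. Give $\R^{n+1}$, with basis $e_0,\dots,e_n$, the form $2x_0x_n+F_\ell(x_1,\dots,x_{n-1})$. Let $\Gamma_\ell$ consist of the integer matrices in the identity component of its orthogonal group that are congruent to $I$ modulo $3$. This is a lattice, by the theorem of Borel and Harish-Chandra \cite{BHC}. The vector $p=e_0$ is a parabolic fixed point: by (\ref{translation}), the set of $v$ with $T_v\in\Gamma_\ell$ lies between $6\Z^{n-1}$ and $\Z^{n-1}$.

We next apply Minkowski's argument. If $\gamma\in\Gamma_\ell$ is not loxodromic, the eigenvalues of the integer matrix $(\gamma-I)/3$ have modulus at most $2/3$. They all vanish, because the product of the non-zero ones would be a non-zero integer. So $\gamma$ is unipotent. Thus $\Gamma_\ell$ is torsion-free and its cusp groups consist of translations.

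Let $\W=\Gamma_\ell e_1$. Its elements are integer vectors congruent to $e_1$ modulo $3$. For $\nu,\nu'\in\W$ we get $\la\nu,\nu'\ra\equiv1\pmod3$, so $|\la\nu,\nu'\ra|\geqslant1$ and $\nu'\neq-\nu$. Hence the walls are pairwise disjoint. They are locally finite because $\W\subset\Z^{n+1}$. The wall $e_1^\perp$ passes through $p$. Every wall through $p$ therefore has normal $\pm e_1+tp$, and the congruence forces the sign $+$. By Proposition~\ref{bend}(a) and (c), bending gives a strongly parabolic-preserving deformation of $\Gamma_\ell$.

It remains to see that the $\Gamma_\ell$ fall into infinitely many commensurability classes. Call the \emph{shape} of a cusp the $\Q$-span of its translation lattice, with the Euclidean form taken up to scale. A lattice has finitely many cusp shapes, and commensurable lattices have the same ones. Since $F_\ell$ is a cusp shape of $\Gamma_\ell$, it suffices to show that for $\ell'\neq\ell$ there is no $c\in\Q^*$ with $F_\ell\simeq cF_{\ell'}$ over $\Q$.

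Suppose there is one. The coefficients of $F_{\ell'}$ are $\ell$-adic units. If $n$ is odd, the determinant of $cF_{\ell'}$ has even $\ell$-adic valuation and that of $F_\ell$ does not. If $n$ is even, comparing determinants shows that $c$ has even valuation, so we may assume that it is an $\ell$-adic unit. Then $cF_{\ell'}$ has Hasse invariant $1$ at $\ell$, whereas $F_\ell$ has Hasse invariant $(\ell,\ell)_\ell=\left(\frac{-1}{\ell}\right)=-1$ (see \cite[Chapters III and IV]{Se}). Both cases are contradictory. \EPf

\subsection{The Bianchi groups}

\Pf (of Theorem~\ref{Bianchi}) Parabolic fixed points of ${\rm Bi}(d)$ lie in $\Q(i\sqrt d)\cup\{\infty\}$. An element fixing such a point has its eigenvalues in $\mathcal{O}_d^\times=\{\pm1\}$, so the cusp groups consist of translations.

Identify Minkowski space with the Hermitian $2\times2$ matrices, with quadratic form $-\det$ and action $\gamma\cdot X=\gamma X\gamma^*$. The plane over $\R\cup\{\infty\}$ is $\nu^\perp$ for $\nu=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. The stabilizer of $\nu$ is ${\rm PSL}(2,\Z)$, so this plane covers the modular surface.

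Write ${\rm Im}\,\mathcal{O}_d=h\Z$. Then $2h^2$ is $2d$ or $d/2$, according as $d\equiv1,2$ or $d\equiv3\pmod 4$, and it exceeds $2$ because $d\neq1,3$. For $\gamma=\left(\begin{smallmatrix}z_1&z_2\\z_3&z_4\end{smallmatrix}\right)\in{\rm Bi}(d)$,
\begin{align*}
\la\gamma\cdot\nu,\nu\ra&={\rm Re}(z_1\bar z_4-z_2\bar z_3)\\
&=1+2({\rm Im}\,z_1\,{\rm Im}\,z_4-{\rm Im}\,z_2\,{\rm Im}\,z_3)\ \in\ 1+2h^2\Z.
\end{align*}
This number is never in $[-1,1)$, and the matrices $\gamma\cdot\nu$ have entries in the discrete ring $\mathcal{O}_d$. So the orbit of $\nu$ is a wall system.

The parabolic fixed points on the boundary of $\nu^\perp$ are the points of $\Q\cup\{\infty\}$, and ${\rm PSL}(2,\Z)$ permutes them transitively. Hence any two walls through a parabolic fixed point differ by an element of its stabilizer. The result follows from Proposition~\ref{bend}(b), and from (c) with $p=\infty$ and $r=1$. \EPf

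{\bf Remark:} The interval $(-\pi,\pi)$ is optimal. For $\theta=\pi$ the matrix (\ref{onewall}) is an involution, so by (\ref{normal}) the translation by $2ih\in\mathcal{O}_d$ is sent to the identity. The value $u=-1$ should accordingly be excluded from parts 3 and 4 of Proposition~4.3 of \cite{BPW}.

\end{document}
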